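\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\M}{\widehat{M}}
\newcommand{\F}{\widehat{F}}
\newcommand{\pih}{\widehat{\pi}_1}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hb}{\overline{\mathbf{H}}}
\newcommand{\St}{\operatorname{St}}

\title[Maximal subgroups of free profinite monoids]{Every projective profinite group is a maximal subgroup of a free profinite monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $A$ be a finite alphabet. The {\em free profinite monoid}
$\widehat{A^*}$ is the completion of the free monoid $A^*$ with respect to
its finite quotients. Its clopen subsets correspond to the regular
languages, and its elements supply the equations that define
pseudovarieties of finite monoids. Unlike $A^*$ it has many idempotents,
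and each of them is the identity of a maximal subgroup, which is a
profinite group. Margolis asked in 1997 whether these groups are free, or
at least projective. Almeida \cite{Alm} attached a maximal subgroup to each
minimal subshift and found both free and non-free examples. Steinberg
\cite{St} proved that the maximal subgroup of the minimal ideal is free,
and Costa and Steinberg \cite{CS} extended this to the groups attached to
irreducible sofic shifts.

In 2008 Rhodes and Steinberg \cite{RS} proved that the {\em closed}
subgroups of free profinite monoids are exactly the projective profinite
groups. This left open the problem of which projective groups are {\em
maximal} subgroups. A test case, due to Zalesskii, is whether a free
pro-$p$ group can occur (see \cite{RS,GO}). Almeida and Costa \cite{AC1}
gave presentations for the groups that come from primitive substitutions.
There are only countably many of these, and Goulet-Ouellet \cite{GO} showed
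that none of them is pro-$p$. More recently Almeida, Costa and
Goulet-Ouellet \cite{ACG} have studied the maximal subgroups determined by
sequences of substitutions. As far as we know, both the general problem
and Zalesskii's question have remained open.

Here we solve the problem by a method resembling the one that Brittenham, Margolis and
Meakin \cite{BMM} used for free idempotent generated semigroups. They
identified the maximal subgroups with fundamental groups of complexes,
chose a complex with the group they wanted, and then built a semigroup to
produce that complex. (Gray and Ru\v{s}kuc \cite{GR} later showed that every
group occurs in their setting.) We identify each maximal subgroup of
$\widehat{A^*}$ with the fundamental group of an inverse system of finite
graphs, extending a theorem proved for minimal subshifts by Almeida and
Costa \cite{AC2}. We then build the system first and the idempotent
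afterwards. Unwanted cycles, which in \cite{BMM} are filled by $2$-cells,
are here removed by the bonding maps.

The main result is that, for $|A|\geq 2$, a profinite group is a maximal
subgroup of $\widehat{A^*}$ if and only if it is projective and countably
based (Corollary \ref{char}). Each such group comes from continuum many
minimal subshifts, and its natural map to the free profinite group on $A$
can be prescribed arbitrarily (Theorem \ref{main}). In particular
Zalesskii's question has a positive answer, and we give an explicit example
with group $\mathbb{Z}_p$. If the generators are allowed to form a
profinite space, then every projective profinite group occurs (Theorem
\ref{large}). Along the way we remove a hypothesis on primes from the
freeness theorems of \cite{St,CS}.

\section{Preliminaries on Profinite Monoids and Projective Groups}

Background on profinite monoids may be found in \cite{qtheory}, and on
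profinite groups in \cite{RZ}. Homomorphisms between profinite monoids are
assumed to be continuous. Alphabets are finite until Subsection
\ref{spaces}.

It costs nothing to work in a relative setting. Fix a non-trivial class
$\HH$ of finite groups that is closed under subgroups, quotients and
extensions. Let $\Hb$ be the class of finite monoids whose subgroups lie in
$\HH$. It contains the {\em aperiodic} monoids, those whose subgroups are
trivial. We write $\M=\M(A)$ for the free pro-$\Hb$ monoid on $A$. Thus
$A^*$ is a dense submonoid of $\M$, every homomorphism from $A^*$ to a
member of $\Hb$ extends to $\M$, and these extensions separate points. We
write $\F(A)$ for the free pro-$\HH$ group on $A$ and
$\pi:\M(A)\to\F(A)$ for the natural map. Words are often identified with
their images in $\F(A)$. Every coset of an open subgroup of $\F(A)$ is
represented by infinitely many words of $A^*$. The case of most interest is
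that in which $\HH$ consists of all finite groups, so that
$\M(A)=\widehat{A^*}$.

For an idempotent $e\in\M$, the {\em maximal subgroup} $G_e$ is the group
of units of $e\M e$. It is a pro-$\HH$ group, and it is countably based
because $\M$ is. A homomorphism from $\M$ to a finite aperiodic monoid is
constant on $G_e$.

A word $z$ is a {\em factor} of $s\in\M$ if $s\in\M z\M$. Since $A^*zA^*$
is recognized by an aperiodic monoid, its closure $\M z\M$ is open and
meets $A^*$ in $A^*zA^*$. An element of $\M\setminus A^*$ is {\em uniformly
recurrent} if each of its finite factors occurs in all of its sufficiently
long finite factors. These factors then form the language of a minimal
subshift. By \cite{Alm}, the groups attached to minimal subshifts are the
groups $G_e$ with $e$ uniformly recurrent.

A profinite group $P$ is {\em projective} if, for every epimorphism
$\alpha:L\to K$ of profinite groups, every homomorphism $f:P\to K$ lifts to
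$L$. We need the following standard facts; see Sections 3.5, 7.6 and 7.7 of
\cite{RZ} for the first three and \cite{Ga} for the last.

\begin{enumerate}
\item A pro-$\HH$ group is projective as soon as such lifts exist for all
$L,K\in\HH$.
\item Closed subgroups of free pro-$\HH$ groups are projective. In
particular, free pro-$p$ groups are projective profinite groups.
\item (Iwasawa) A countably based pro-$\HH$ group is free pro-$\HH$ of
countably infinite rank if, for all $L,K\in\HH$ and all $\alpha$, every
surjective $f$ has a surjective lift.
\item (Gasch\"utz) If $L\to K$ is an epimorphism of finite groups and $L$
can be generated by $r$ elements, then every generating $r$-tuple of $K$
lifts to a generating $r$-tuple of $L$.
\end{enumerate}

If $\Gamma$ is a finite connected graph with base vertex $q$, then
$\pih(\Gamma,q)$ denotes the pro-$\HH$ completion of $\pi_1(\Gamma,q)$. It
is free pro-$\HH$ on the edges outside a spanning tree. In a directed
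graph, a {\em loop} at $q$ will mean a closed directed path at $q$.

\begin{Lem}\label{loops}
If $\Gamma$ is a finite strongly connected directed graph, then
$\pi_1(\Gamma,q)$ is generated by finitely many loops at $q$.
\end{Lem}

\begin{proof}
For each vertex $v$ choose directed paths $s_v$ from $q$ to $v$ and $t_v$
from $v$ to $q$, both empty if $v=q$. The group is generated by the
elements $s_vxs_w^{-1}=(s_vxt_w)(s_wt_w)^{-1}$, where $x$ is an edge from
$v$ to $w$.
\end{proof}

\section{Maximal subgroups as fundamental groups}

By an {\em automaton} $(\Gamma,q)$ we mean a finite strongly connected
directed graph with a base vertex $q$ and with edges labelled by $A$,
subject to two conditions. First, at most one edge with a given label
leaves each vertex, so that $A^*$ acts on the right of the vertex set by
partial maps. Second, the monoid of these partial maps, called the {\em
transition monoid}, lies in $\Hb$. The action therefore extends to $\M$,
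and
\[
\St(\Gamma)=\{s\in\M : q\cdot s=q\}
\]
is a clopen submonoid of $\M$. We identify a loop at $q$ with its label.
The loops at $q$ are then the words in $\St(\Gamma)$, and they are dense in
$\St(\Gamma)$.

The first lemma rests on the wreath product construction that is also used
in \cite{RS,St}.

\begin{Lem}\label{hol}
The map sending a loop at $q$ to its homotopy class extends to a
homomorphism $h_\Gamma:\St(\Gamma)\to\pih(\Gamma,q)$.
\end{Lem}

\begin{proof}
Let $\mu:\pi_1(\Gamma,q)\to L$ be a homomorphism with $L\in\HH$. Using a
spanning tree, give each edge a weight in $L$ so that the value of $\mu$ on
a loop is the product of its weights. To a letter $a$ assign the matrix
over $L\cup\{0\}$, indexed by the vertices, whose $(v,v\cdot a)$ entry is
the weight of the edge labelled $a$ at $v$ and whose other entries are $0$.
These matrices generate a finite monoid $M_\mu$ of matrices with at most one
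non-zero entry in each row.

Let $S$ be a subgroup of $M_\mu$. Forgetting weights maps $S$ onto a
subgroup of the transition monoid. The elements of the kernel all have the
same idempotent partial map $\varepsilon$ underlying them, and their
diagonal entries at the fixed points of $\varepsilon$ embed the kernel in a
direct power of $L$. Since $\HH$ is closed under extensions, $S\in\HH$.
Hence $M_\mu\in\Hb$ and we obtain a homomorphism $\varphi_\mu:\M\to M_\mu$.
On $\St(\Gamma)$, the $(q,q)$ entry of $\varphi_\mu$ is a homomorphism to
$L$ that agrees with $\mu$ on loops. Such an extension is unique by
density, so we may pass to the limit over all $\mu$.
\end{proof}

A {\em morphism} of automata is a map of graphs that preserves labels and
base vertices. There is at most one morphism $\Gamma'\to\Gamma$. If there
is one, then $\St(\Gamma')\subseteq\St(\Gamma)$, and the induced map of
fundamental groups carries $h_{\Gamma'}$ to the restriction of $h_\Gamma$.
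Given $(\Gamma,q)$ and $(\Gamma',q')$, let $\Gamma\wedge\Gamma'$ be the
strongly connected component of $(q,q')$ for the diagonal action on pairs
of vertices. Its transition monoid is a quotient of a submonoid of the
product of the two transition monoids. So it is an automaton, it maps to
both $\Gamma$ and $\Gamma'$, and
$\St(\Gamma\wedge\Gamma')=\St(\Gamma)\cap\St(\Gamma')$.

Now fix an idempotent $e\in\M$. Call $\Gamma$ {\em admissible} if
$G_e\subseteq\St(\Gamma)$. By the preceding paragraph the admissible
automata, taken up to isomorphism, form a directed inverse system. This
system takes the place of the Graham--Houghton complex of \cite{BMM}. Put
\[
\Pi(e)=\varprojlim_{\Gamma\ \mathrm{admissible}}\pih(\Gamma,q).
\]
The maps $h_\Gamma$ together define a homomorphism $h:G_e\to\Pi(e)$. Note
that $h_\Gamma(e)=1$, since $e$ is idempotent.

We obtain enough admissible automata from the familiar fact that a maximal
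subgroup acts freely on its Sch\"utzenberger graph (compare \cite{St0}).

\begin{Lem}\label{schutz}
Let $\varphi$ be a homomorphism from $\M$ onto a monoid in $\Hb$, and let
$K=\varphi(G_e)$. There are an admissible automaton $(\Gamma_\varphi,q)$
and a homomorphism $\lambda:\pih(\Gamma_\varphi,q)\to K$ such that
\[
\St(\Gamma_\varphi)=\{s\in\M:\varphi(es)\in K\}
\]
and $\lambda h_{\Gamma_\varphi}(s)=\varphi(es)$ for all $s$ in this set.
\end{Lem}

\begin{proof}
Let $R$ be the $\mathcal{R}$-class of $\varphi(e)$. Draw an edge labelled
$a$ from $r$ to $r\varphi(a)$ whenever both lie in $R$. This graph is
strongly connected, and a word $w$ can be read from $r$ exactly when
$r\varphi(w)\in R$. The group $K$ acts on the graph by left multiplication,
preserving labels. The action is free: if $kr=r$, choose $m$ with
$rm=\varphi(e)$; then $k=krm=rm=\varphi(e)$.

Let $\Gamma_\varphi$ be the quotient graph, based at the orbit $q=K$ of
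$\varphi(e)$. The action of a word on $\Gamma_\varphi$ depends only on its
image under $\varphi$, so $\Gamma_\varphi$ is an automaton. The quotient
map is a regular covering with group $K$. Let $\lambda$ be its monodromy,
which sends a closed path at $q$ to the end of its lift starting at
$\varphi(e)$. A word $w$ is a loop at $q$ if and only if
$\varphi(ew)\in K$, and its lift then ends at $\varphi(ew)$. Both formulas
follow by continuity, and the first shows that $\Gamma_\varphi$ is
admissible.
\end{proof}

For the idempotents of a minimal subshift, and with Rauzy graphs in place
of admissible automata, the next theorem is due to Almeida and Costa
\cite{AC2}.

\begin{Thm}\label{pi1}
For every idempotent $e\in\M$, the map $h:G_e\to\Pi(e)$ is an isomorphism.
\end{Thm}

\begin{proof}
If $h(g)=1$, then Lemma \ref{schutz} gives $\varphi(g)=\varphi(e)$ for
every $\varphi$. Hence $g=e$.

Since $G_e$ is compact, it remains to prove that its image is dense. Let
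$\Gamma$ be admissible and let $\mu:\pih(\Gamma,q)\to L$ be a homomorphism
with $L\in\HH$. As the system is directed, it suffices to show that the
image of $\Pi(e)$ in $L$ lies in $\mu h_\Gamma(G_e)$. Take
$\varphi=\varphi_\mu$ from the proof of Lemma \ref{hol}, and put
$\Gamma'=\Gamma\wedge\Gamma_\varphi$. If $w$ is a loop at the base of
$\Gamma'$, then $\varphi(ew)=\varphi(g)$ for some $g\in G_e$. Comparing
$(q,q)$ entries gives
\[
\mu h_\Gamma(w)=\mu h_\Gamma(ew)=\mu h_\Gamma(g).
\]
By Lemma \ref{loops}, the whole image of $\pih(\Gamma')$ in $L$ lies in
$\mu h_\Gamma(G_e)$. The map $\Pi(e)\to L$ factors through
$\pih(\Gamma')$, and the theorem follows.
\end{proof}

We recover the known restriction on maximal subgroups.

\begin{Cor}[Rhodes and Steinberg \cite{RS}]\label{proj}
The group $G_e$ is projective.
\end{Cor}

\begin{proof}
Let $f:G_e\to K$ be a homomorphism and $L\to K$ an epimorphism, with
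$L,K\in\HH$. By compactness, $f$ factors through the restriction to $G_e$ of
some $\varphi$. By Lemma \ref{schutz} it therefore factors through the free
pro-$\HH$ group $\pih(\Gamma_\varphi,q)$, and so it lifts to $L$.
\end{proof}

The rest of this section is not needed for the main theorem. It describes
a situation in which $G_e$ is forced to be free.

\begin{Thm}\label{free}
If $G_e$ is open in $e\M e$ and is not procyclic, then it is a free
pro-$\HH$ group of countably infinite rank.
\end{Thm}

\begin{proof}
Let $f:G_e\to K$ and $L\to K$ be epimorphisms, with $L\in\HH$. Choose
$\varphi$ so fine that $f$ factors through it, that $\varphi(G_e)$ is not
cyclic, and that $\varphi^{-1}\varphi(G_e)\cap e\M e=G_e$. Let $\Gamma$ be an
admissible automaton that maps to $\Gamma_\varphi$. If $w$ is a loop at its
base, then $\varphi(ewe)\in\varphi(G_e)$, so $ewe\in G_e$. Also
$h_\Gamma(ewe)=h_\Gamma(w)$. By Lemma \ref{loops}, $h_\Gamma$ maps $G_e$
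onto $\pih(\Gamma)$. Moreover $f$ factors through this map. If the rank of
$\pih(\Gamma)$ is at least $|L|$, then Gasch\"utz's lemma provides a
surjective lift of $f$. By Iwasawa's theorem it is thus enough to find such
automata $\Gamma$ of arbitrarily large rank.

Since $\varphi(G_e)$ is not cyclic, some vertex of $\Gamma_\varphi$ has two
outgoing edges. So there are two loops at $q$, neither a prefix of the
other. Multiplying them in both orders gives distinct loops $u,v$ of the
same length $\ell$. Let $p$ be their longest common prefix, let $k\geq1$,
and put $r=k\ell+|p|$. Let $\Delta$ be the de Bruijn graph with vertex set
$A^r$, in which $x\cdot a$ is the suffix of length $r$ of $xa$. Its
transition monoid is aperiodic, and words of length at least $r$ act as
constant maps. Since $G_1$ is trivial, $e\neq1$, so $e=e^r$ also acts as a
constant map. With the value of this map as base vertex, $\Delta$ is
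admissible.

Take $\Gamma=\Gamma_\varphi\wedge\Delta$. For $w\in\{u,v\}^k$, the word
$wp$ leads from the base to $(q\cdot p,wp)$. From there we can return to the
base by reading the rest of either $u$ or $v$, followed by a word that acts
as $e$ does on both automata. Thus $\Gamma$ has $2^k$ vertices with at least
two outgoing edges, and every vertex has at least one. Its rank therefore
exceeds $2^k$.
\end{proof}

Let $W\subseteq A^*$ be the language of an irreducible sofic shift, and
suppose that it is recognized by a monoid in $\Hb$. The group attached to
the shift in \cite{CS} is $G_e$, where $e$ is an idempotent of the clopen
set $\overline W$ lying $\mathcal{J}$-below every element of $\overline W$.
For the full shift, $e$ is in the minimal ideal. The following was proved in
\cite{St,CS} under the further hypothesis that $\HH$ contains
$\mathbb{Z}/p\mathbb{Z}$ for infinitely many primes $p$.

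\begin{Cor}\label{sofic}
If the shift is not periodic, then its group is free pro-$\HH$ of countably
infinite rank.
\end{Cor}

\begin{proof}
The complement of $\overline W$ is empty or an ideal, and compact monoids
are stable. Hence $G_e=e\M e\cap\overline W$, which is open in $e\M e$. As
in the last proof, $G_e$ maps onto $\pih(\Gamma_\varphi)$ for some
$\varphi$. For $z\in W$ the open set $\St(\Gamma_\varphi)\cap\M z\M$
contains $e$, hence contains a word, so $z$ labels a path in
$\Gamma_\varphi$. Since the shift is not periodic, $\Gamma_\varphi$ is
neither a point nor a cycle. Thus $G_e$ is not procyclic, and Theorem
\ref{free} applies.
\end{proof}

\section{Connections between substitutions and bouquets of circles}

To use Theorem \ref{pi1} for constructions we need idempotents whose
admissible automata we control. In this section we arrange that a prescribed
sequence of graphs, each with the homotopy type of a bouquet of circles, is
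cofinal among them.

Let $\sigma:B^*\to C^*$ be a homomorphism that sends letters to non-empty
words, which we call its {\em blocks}. Borrowing a term from the theory of
codes, call $\sigma$ {\em solid} if, whenever occurrences of $\sigma(c)$ and
$\sigma(d)$ in a word share a position, they occupy the same positions and
$c=d$. In a product of blocks, the only occurrences of blocks are then the
evident ones.

Call $\sigma$ {\em marked} if there are distinct letters $a,b\in C$ and an
integer $N$ such that
\[
\sigma(c)=a^Nu_cb^N\qquad(c\in B),
\]
where
\begin{enumerate}
\item the words $u_c$ are distinct, begin with $b$ and end with $a$;
\item no $u_c$ contains $a^N$ or $b^N$;
\item every block contains every word of length two over $C$.
\end{enumerate}

\begin{Lem}\label{solid}
Marked homomorphisms are solid, and so are composites of solid
homomorphisms.
\end{Lem}

\begin{proof}
In a block of a marked homomorphism, $a^N$ occurs only as a prefix and $b^N$
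only as a suffix. Suppose that one block starts at a position of another.
The latter ends in $b$, so it contains the whole initial $a^N$ of the former.
Hence they start together. The final $b^N$ of the shorter then lies in the
longer, so they end together, and (1) shows that they come from the same
letter.

Now let $\tau$ and $\sigma$ be solid, and suppose that occurrences of
$\tau\sigma(c)$ and $\tau\sigma(d)$ share a position. Their union is covered
by occurrences of blocks of $\tau$, any two of which are equal or disjoint.
So the union spells $\tau(z)$ for a word $z$ in which $\sigma(c)$ and
$\sigma(d)$ occur with a common position. These occurrences coincide and
$c=d$.
\end{proof}

A {\em tower} over $A$ is a sequence of marked homomorphisms
$\sigma_n:A_{n+1}^*\to A_n^*$, $n\geq0$, with $A_0=A$. Put
$\tau_n=\sigma_0\cdots\sigma_{n-1}:A_n^*\to A^*$, where $\tau_0$ is the
identity. Let $T_n$ be the closure of $\tau_n(A_n^+)$ in $\M$, and let
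$T=\bigcap_nT_n$. The $T_n$ form a descending chain, so $T$ is a non-empty
closed subsemigroup. We also write $\sigma_n$ for the induced map
$\F(A_{n+1})\to\F(A_n)$.

The idea of obtaining a maximal subgroup as such an intersection is due to
Almeida \cite{Alm} for a single substitution; see also \cite{AC1}. It is
developed for sequences of substitutions in \cite{ACG}. We derive the form
that we need from Theorem \ref{pi1}.

\begin{Thm}\label{tower}
For every tower, $T$ is a group and its identity $e$ is uniformly
recurrent. There is an isomorphism
\[
G_e\cong\varprojlim\bigl(\F(A_0)\xleftarrow{\ \sigma_0\ }\F(A_1)
\xleftarrow{\ \sigma_1\ }\cdots\bigr)
\]
under which $\pi:G_e\to\F(A)$ becomes the projection to $\F(A_0)$.
\end{Thm}

\begin{proof}
Let $\varphi$ be a homomorphism from $\M$ to a monoid in $\Hb$, and put
$S=\varphi(T)$. By compactness, $\varphi(T_n)=S$ for all large $n$. Fix such
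an $n$, let $a,b$ be the marking letters of $\sigma_n$, and put
$x=\varphi\tau_n(a)$ and $y=\varphi\tau_n(b)$. Then
$S=\varphi(T_{n+1})\subseteq xSy$. So left multiplication by $x$ and right
multiplication by $y$ permute $S$. Hence a power of $x$ is a left identity
and a power of $y$ is a right identity, so $S$ is a monoid and $x$ is a
unit. Since $x\in\varphi(T_{n+1})$, it is a product involving every one of
the generators $\varphi\tau_n(c)$, $c\in A_n$, of $S$. Factors of units in
a finite monoid are units, so $S$ is a group. It follows that
$T=\varprojlim\varphi(T)$ is a group. In particular $T\subseteq G_e$.

Let $z$ be a finite factor of $e$. For each $n$ it occurs in a word of
$\tau_n(A_n^+)$. If $n$ is so large that all blocks of $\tau_n$ are longer
than $z$, then $z$ occurs in some $\tau_n(cd)$, and hence in every block of
$\tau_{n+1}$. Every sufficiently long finite factor of $e$ contains such a
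block. Also every block of $\tau_n$ is a factor of each element of
$T_{n+1}$, so $e\notin A^*$. Thus $e$ is uniformly recurrent.

We now define graphs $\Gamma_n$. The vertices of $\Gamma_n$ are the proper
prefixes of the blocks of $\tau_n$, and the base vertex is the empty word.
For a vertex $p$ and a letter $a\in A$, there is an edge labelled $a$ from
$p$ to $pa$ if $pa$ is a vertex, and from $p$ to the base if $pa$ is a block.
By Lemma \ref{solid} these cases exclude each other. The edges of the first
kind form a spanning tree, and there is one edge of the second kind for each
letter of $A_n$. Hence $\pi_1(\Gamma_n)$ is free on the loops $\tau_n(c)$,
and we identify $\pih(\Gamma_n)$ with $\F(A_n)$.

We claim that the transition monoid of $\Gamma_n$ is aperiodic. It suffices
to show that $p\cdot u^k=p$ implies $p\cdot u=p$, for a vertex $p$, a
non-empty word $u$ and $k\geq1$. The infinite word $puuu\cdots$ can be read
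from the base, so it is a product of blocks. Let $j$ be a multiple of $k$
that exceeds the length of every block, and consider the block of this
product that contains the first letter after $pu^j$. The part of it that
precedes that letter is the vertex $p\cdot u^j$. The block lies inside the
periodic word $uuu\cdots$, so its translate by $|u|$ places to the right is
again an occurrence of a block. By solidity the translate is also one of the
factors of the product. Thus $p\cdot u^{j+1}=p\cdot u^j$, that is,
$p\cdot u=p$.

So $\Gamma_n$ is an automaton. We have $e\in T_n\subseteq\St(\Gamma_n)$, and
by aperiodicity all elements of $G_e$ act as $e$ does. Hence $\Gamma_n$ is
admissible. If $(\Gamma,q)$ is any automaton in which the blocks of $\tau_n$
are loops at $q$, then $p\mapsto q\cdot p$ defines a morphism
$\Gamma_n\to\Gamma$. In particular there is a morphism
$\Gamma_{n+1}\to\Gamma_n$, and it induces $\sigma_n$ on fundamental groups.

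Finally, let $\Gamma$ be any admissible automaton. The open set
$\St(\Gamma)$ contains $G_e$, hence $T$, and hence some $T_n$ by
compactness. So $\Gamma_n$ maps to $\Gamma$. The $\Gamma_n$ are therefore
cofinal, and Theorem \ref{pi1} gives the isomorphism. The last assertion
holds because $\Gamma_0$ is the bouquet on $A$ and $h_{\Gamma_0}=\pi$.
\end{proof}

\section{Idempotents with a prescribed maximal subgroup}

We now choose the tower. The point is that being marked, although a strong
condition on words, is invisible in any given finite quotient of the free
group.

\begin{Lem}\label{mark}
Let $|C|\geq2$, let $U$ be an open normal subgroup of $\F(C)$, and let
$v_c$, $c\in B$, be finitely many distinct words of $C^*$. There are words
$x,y$ lying in $U$ such that $c\mapsto xv_cy$ is marked.
\end{Lem}

\begin{proof}
Let $m$ be the index of $U$ and let $a,b\in C$ be distinct. Choose a word
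$z$ that begins with $b$, ends with $a$ and contains all words of length
two. Let $N$ be any multiple of $m$ that exceeds the length of every
$z^mv_cz^m$. Take $x=a^Nz^m$ and $y=z^mb^N$.
\end{proof}

\begin{Thm}\label{main}
Let $|A|\geq2$, let $P$ be a countably based projective pro-$\HH$ group,
and let $\theta:P\to\F(A)$ be any homomorphism. Then there are a uniformly
recurrent idempotent $e\in\M(A)$ and an isomorphism $\iota:P\to G_e$ with
$\pi\iota=\theta$. Such idempotents occur in continuum many
$\mathcal{J}$-classes.
\end{Thm}

\begin{proof}
Fix open normal subgroups $W_0\supseteq W_1\supseteq\cdots$ of $P$ with
trivial intersection. We construct a tower inductively and write
$F_n=\F(A_n)$. As soon as $A_m$ has been defined, we fix open normal
subgroups $V_{m,0}\supseteq V_{m,1}\supseteq\cdots$ of $F_m$ with trivial
intersection. Along with the tower we construct homomorphisms
$\theta_n:P\to F_n$, starting with $\theta_0=\theta$, and open normal
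subgroups $U_n$ of $F_n$, so that

\smallskip
(a) for each $m\leq n$, the image of $U_n$ in $F_m$ lies in $V_{m,n}$;

(b) $\sigma_n(F_{n+1})\subseteq\theta_n(P)U_n$;

(c) $\sigma_n\theta_{n+1}=\theta_n$ and $\ker\theta_{n+1}\subseteq W_n$.
\smallskip

Suppose that $A_n$, $\theta_n$ and $\sigma_0,\ldots,\sigma_{n-1}$ are
given, with $|A_n|\geq 2$. By continuity we can choose $U_n$ satisfying (a).
Let $O=\theta_n(P)U_n$, an open subgroup of $F_n$. Apply Lemma \ref{loops}
to the graph of the action of $A_n$ on the right cosets of $O$. This gives
distinct non-empty words $v_1,\ldots,v_r$ that generate $O$ topologically.
Let $v_0$ be the empty word. List the elements of $P/W_n$ as
$g_1,\ldots,g_t$, and choose further words $v_{r+1},\ldots,v_{r+t}$ lying in
$O$ so that all the $v_i$ are distinct.

Let $A_{n+1}=\{c_0,\ldots,c_{r+t}\}$. By Lemma \ref{mark} there are words
$x,y$ lying in $U_n$ such that $\sigma_n(c_i)=xv_iy$ defines a marked
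homomorphism. It satisfies (b). Define $\alpha:F_{n+1}\to P/W_n$ by
$\alpha(c_i)=1$ for $i\leq r$ and $\alpha(c_{r+j})=g_j$. We claim that
\[
(\sigma_n,\alpha):F_{n+1}\longrightarrow O\times P/W_n
\]
is surjective. For $1\leq i\leq r$ it sends $c_ic_0^{-1}$ to
$(xv_ix^{-1},1)$. Since $x\in O$, these elements generate $O\times1$
topologically. As $\alpha$ is surjective, the claim follows.

Because $P$ is projective, the homomorphism $g\mapsto(\theta_n(g),gW_n)$
from $P$ to $O\times P/W_n$ lifts to a homomorphism
$\theta_{n+1}:P\to F_{n+1}$. This gives (c) and completes the induction.

Let $\Pi=\varprojlim F_n$. By (c), the $\theta_n$ define an injective
homomorphism $\Theta:P\to\Pi$. By (a), (b) and (c), the image of $\Pi$ in
$F_m$ lies in $\theta_m(P)V_{m,n}$ for every $n\geq m$. Since $\theta_m(P)$
is closed, that image is $\theta_m(P)$. This holds for every $m$, so
$\Theta(P)$ is dense in $\Pi$. Being compact, it is all of $\Pi$. Theorem
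\ref{tower} now provides $e$ and $\iota$, with $\pi\iota=\theta_0=\theta$.

For the last statement, note that at each step we may use either $N$ or
$2N$ in Lemma \ref{mark}, keeping the other choices of that step. Consider
two towers that first differ at step $n$, in this way. The word
$\tau_n(a^{2N})$ is a factor of the idempotent of the tower that uses $2N$.
If it were a factor of the other idempotent, then by solidity of $\tau_n$ the
word $a^{2N}$ would occur in a product of blocks $a^Nu_cb^N$, which is
impossible. The two idempotents thus have different finite factors and are
not $\mathcal{J}$-related. The binary choices give continuum many
$\mathcal{J}$-classes.
\end{proof}

\begin{Cor}\label{char}
Let $A$ be a finite alphabet with $|A|\geq2$.
\begin{enumerate}
\item The maximal subgroups of $\M(A)$ are, up to isomorphism, exactly the
countably based projective pro-$\HH$ groups. In particular, those of
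$\widehat{A^*}$ are exactly the countably based projective profinite groups.
\item For every prime $p$, every free pro-$p$ group of finite or countable
rank is isomorphic to a maximal subgroup of $\widehat{A^*}$.
\item Every closed subgroup of $\F(A)$ is the isomorphic image under $\pi$
of a maximal subgroup of $\M(A)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Statement (1) combines Corollary \ref{proj} and Theorem \ref{main}, and (2)
is a special case. For (3), take $\theta$ to be the inclusion of the given
subgroup.
\end{proof}

\subsection{Finitely generated groups and an explicit example}

The alphabets in the proof of Theorem \ref{main} grow. If $P$ is finitely
generated and $\theta$ is not prescribed, this can be avoided.

\begin{Thm}\label{fg}
Suppose that a tower has $A_n=B$ for all $n\geq1$, and that $\rho$ is an
idempotent endomorphism of $\F(B)$ with $\sigma_n(c)\to\rho(c)$ for every
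$c\in B$. Then $G_e\cong\rho(\F(B))$. Every projective pro-$\HH$ group that
is topologically generated by $d\geq2$ elements arises in this way with
$|B|=d$.
\end{Thm}

\begin{proof}
Let $V_k$ be the intersection of the kernels of all homomorphisms from
$\F(B)$ to groups of order at most $k$. These subgroups are open, have
trivial intersection, and are mapped into themselves by all endomorphisms.
Fix $k$. For large $n$, the maps $\sigma_n$ and $\rho$ induce the same
endomorphism of $\F(B)/V_k$. So an element of
$\varprojlim_n(\F(B)/V_k,\sigma_n)$ is an eventually constant sequence, and
taking its eventual value is an isomorphism onto $\rho(\F(B)/V_k)$. These
isomorphisms are compatible as $k$ varies. Passing to the limit over $k$ and
applying Theorem \ref{tower} gives the first statement.

If $P$ is projective and is a quotient of $\F(B)$, then the quotient map
splits, so $P\cong\rho(\F(B))$ for an idempotent endomorphism $\rho$. For
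$n\geq1$ choose distinct words $v_c$ in the cosets $\rho(c)V_n$, and define
$\sigma_n$ by Lemma \ref{mark} with $U=V_n$. Let $\sigma_0:B^*\to A^*$ be
any marked homomorphism.
\end{proof}

\noindent{\bf Example.} Let $\HH$ consist of all finite groups, let
$A=B=\{a,b\}$, and fix a prime $p$. For $n\geq0$ write $m=(n+2)!=p^jm'$ with
$m'$ prime to $p$. Let $k$ be the integer with $1\leq k\leq m$,
$k\equiv1\pmod{p^j}$ and $k\equiv0\pmod{m'}$. Put
\[
\sigma_n(a)=a^{3m}\,b^m a^{m+k}\,b^{3m},\qquad
\sigma_n(b)=a^{3m}\,b^m a^{m}\,b^{3m}.
\]
These homomorphisms are marked, with $N=3m$. In
$\widehat{\mathbb{Z}}=\prod_\ell\mathbb{Z}_\ell$ the integers $m$ tend to
$0$, and the integers $k$ tend to the element $\epsilon$ whose coordinate is
$1$ at $p$ and $0$ elsewhere. So $\sigma_n$ tends to the idempotent
endomorphism $a\mapsto a^\epsilon$, $b\mapsto1$. By Theorem \ref{fg}, the
maximal subgroup of $\widehat{\{a,b\}^*}$ determined by this tower is
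$\mathbb{Z}_p$. Taking $k=m$ instead gives an idempotent $e\neq1$ whose
maximal subgroup is trivial.

\subsection{Groups that are not countably based}\label{spaces}

In this subsection $\HH$ consists of all finite groups. For a profinite
space $X$, let $\widehat{X^*}$ be the free profinite monoid on $X$. If $X$
is the inverse limit of finite quotients $X_i$, then
$\widehat{X^*}=\varprojlim\widehat{X_i^*}$. The theorem of Rhodes and
Steinberg \cite{RS} says that the closed subgroups of these monoids are, up
to isomorphism, exactly the projective profinite groups. We turn a closed
subgroup into a maximal one by passing to the graph of its cosets, as in
covering space theory.

\begin{Thm}\label{large}
A profinite group is isomorphic to a maximal subgroup of the free profinite
monoid on some profinite space if and only if it is projective.
\end{Thm}

\begin{proof}
By \cite{RS} it suffices to realize a given closed subgroup $P$ of a monoid
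$\widehat{X^*}$. Let $e$ be the identity of $P$. Let
$\varphi_i:\widehat{X^*}\to M_i$ run over the finite quotients, and regard
$X_i=\varphi_i(X)$ as an alphabet, so that $X=\varprojlim X_i$. The monoid
$M_i$, and hence $\widehat{X_i^*}$, acts on the right of the finite set
\[
Q_i=\{\varphi_i(P)m:m\in M_i\}.
\]
Let $Z_i\subseteq\widehat{X_i^*}$ be the stabilizer of the point
$q_i=\varphi_i(P)$. Then
\[
Z=\varprojlim Z_i=\{s\in\widehat{X^*}:Ps=P\},
\]
and $Z\cap G_e=P$.

Let $Y_i=Q_i\times X_i$, and view $(q,x)\in Y_i$ as an edge from $q$ to
$qx$. These graphs form an inverse system with surjective, base-preserving
maps. Put $Y=\varprojlim Y_i$. Let $L_i\subseteq\widehat{Y_i^*}$ be the
closure of the monoid of loops at $q_i$, now written as words in the edges,
and let $L=\varprojlim L_i\subseteq\widehat{Y^*}$.

The map $\eta_i:\widehat{Y_i^*}\to\widehat{X_i^*}$ given by $(q,x)\mapsto x$
sends $L_i$ onto $Z_i$, because words are dense in the clopen set $Z_i$. It
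is also injective on $L_i$. Indeed, let $\psi$ be a homomorphism from
$\widehat{Y_i^*}$ to a finite monoid $S$. For $w\in X_i^*$ let $f(w)$ be the
value of $\psi$ on the unique path from $q_i$ with label $w$. This function
is computed by a machine with finite state set $Q_i\times S$, so it extends
continuously to $\widehat{X_i^*}$. We have $f\eta_i=\psi$ on loops at $q_i$,
and hence on $L_i$. Since $\psi$ was arbitrary, $\eta_i$ is injective on
$L_i$. In the limit we obtain an isomorphism $\eta:L\to Z$.

Let $\tilde e=\eta^{-1}(e)$. Sending $(q,x)$ to the matrix unit $E_{q,qx}$
maps $\widehat{Y_i^*}$ to the aperiodic monoid consisting of the matrix
units, zero and an adjoined identity. The set $L_i$ is the inverse image of
$\{1,E_{q_i,q_i}\}$. The resulting map on $\widehat{Y^*}$ is constant on the
maximal subgroup $G_{\tilde e}$ for each $i$, so $G_{\tilde e}\subseteq L$.
Therefore $\eta$ embeds $G_{\tilde e}$ in $Z\cap G_e=P$. Conversely
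$\eta^{-1}(P)$ is a group with identity $\tilde e$, and so lies in
$G_{\tilde e}$. Hence $G_{\tilde e}\cong P$.
\end{proof}

\section{Summary and future directions}

Each maximal subgroup of a finitely generated free profinite monoid is the
fundamental group of an inverse system of finite graphs. By prescribing that
system we have seen that projectivity and a countable base are the only
restrictions on the group. The second restriction disappears when the
generators may form a profinite space.

Our towers use substitutions of unbounded length. The results of \cite{GO}
show that further restrictions appear when a single primitive substitution
is iterated. It would be interesting to know which groups arise when the
$\sigma_n$ are drawn from a finite set, or more generally from minimal
subshifts of linear word complexity.

Closure of $\HH$ under extensions was used in Lemma \ref{hol} to show that
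every weighting of an automaton gives a monoid in $\Hb$. For other
pseudovarieties of groups only some weightings do so. We do not know whether
the resulting relations can be described by attaching $2$-cells to the
admissible automata, in the way that singular squares are attached in
\cite{BMM}.

\end{document}
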